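\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[Magnetotellurics at a single station]{The two-dimensional magnetotelluric inverse problem at a single station}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional magnetotelluric problem in E-polarization, for a known layered Earth over a perfect conductor. We show that a buried bounded measurable anomaly is determined, up to reflection, by the horizontal electric and magnetic fields at one station on a band of frequencies. No regularity, sign, or smallness condition is imposed on the anomaly. For the same scalar equation in any dimension, we show that no such anomaly is invisible to the plane wave.
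\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $h>0$ and $S=\R\times(0,h)$. We write points as $(y,z)$, where $z$ is the depth, and regard $S$ as a conducting Earth between insulating air and a perfect conductor. Fix a layered conductivity $\sigma_0\in L^\infty(0,h)$ with positive essential infimum. We call a real function $\sigma\in L^\infty(S)$ \emph{admissible} if its essential infimum is positive and the anomaly $m=\sigma-\sigma_0$ has compact support in $S$. For $\lambda\in\C$, the normal field $\psi_\lambda(z)$ is the solution of $\psi''=\lambda\sigma_0\psi$ with $\psi(h)=0$ and $\psi'(h)=-1$. In E-polarization, a plane wave of frequency $\omega>0$ induces an electric field $u$ with $u-\psi_\lambda\in H^1(S)$ and
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta+\lambda\sigma)u=0 & \text{in }S,\\
(\p_z-|D_y|)(u-\psi_\lambda)=0 & \text{on }\{z=0\},\\
u=0 & \text{on }\{z=h\},
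\end{cases}
\end{equation}
where $\lambda=i\mu_0\omega$ and $\mu_0>0$ is the permeability. The operator $|D_y|=(-\p_y^2)^{1/2}$ appears because $u-\psi_\lambda$ continues into the air as a harmonic function of finite energy. Up to a known factor, $\p_zu$ is the horizontal magnetic field. The magnetotelluric inverse problem is to recover $\sigma$ from surface values of these fields.

If the conductivity depends only on depth, one station determines it; see \cite{Tik65,Wei72}. In two dimensions, Weidelt \cite{Wei78} proved uniqueness for analytic conductivities from the horizontal fields along a profile. Gusarov \cite{Gus81} treated piecewise analytic conductivities, using the impedance on the whole surface. We rely on \cite{BD08} for an account of these two theorems. We know of no published uniqueness theorem without analyticity, even for data on the whole surface. Work on a single station has asked whether its impedance can be reproduced by a layered model. This is always possible in B-polarization \cite{WK94}, but not in E-polarization \cite{Par10}.

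Since there is only one source, the problem is related to formally determined inverse problems for the wave equation. The method of \cite{BK81} requires a nonvanishing initial state. For media initially at rest, two plane waves determine a potential \cite{RS20}, and finitely many plane waves distinguish the Euclidean metric from other smooth metrics \cite{ORS24}. These results use measurements on a hypersurface.

\para{Main results} The record of a station at $(y_0,0)$ is
\begin{equation}\label{eq:record}
\mathcal M_{\sigma,y_0}(\omega)=\big(u(y_0,0),\,\p_zu(y_0,0)\big)\in\C^2.
\end{equation}
Knowing it is the same as knowing the ratios of the two horizontal fields to their normal values. Throughout, $\mathcal F\subset(0,\infty)$ is a set of frequencies with a finite accumulation point, for example an interval.

\begin{theorem}\label{thm:station}
Let $\sigma_1,\sigma_2$ be admissible and let $y_0\in\R$. If
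\begin{equation}\label{eq:equal}
\mathcal M_{\sigma_1,y_0}(\omega)=\mathcal M_{\sigma_2,y_0}(\omega)\quad\text{for every }\omega\in\mathcal F,
\end{equation}
then either $\sigma_2(y,z)=\sigma_1(y,z)$ almost everywhere, or $\sigma_2(y,z)=\sigma_1(2y_0-y,z)$ almost everywhere.
\end{theorem}

Reflection about the station preserves \eqref{eq:record}, so the second alternative cannot be removed. It disappears if \eqref{eq:equal} holds at two distinct stations. Indeed, if $\sigma_1\ne\sigma_2$, then $\sigma_2$ is the reflection of $\sigma_1$ about both stations. The anomaly $\sigma_1-\sigma_0$ is then periodic in $y$, hence zero, which is a contradiction. In particular, the horizontal fields on any profile determine an admissible conductivity.

The proof requires us to rule out anomalies that produce no field at the surface. This can be done in every dimension.

\begin{theorem}\label{thm:rigidity}
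Let $n\geq2$, $S_n=\R^{n-1}\times(0,h)$, and $K_n=[-L,L]^{n-1}\times[d,h-d]$, where $L>0$ and $0<d<h/2$. Let $\sigma\in L^\infty(S_n)$ have positive essential infimum and equal $\sigma_0(z)$ outside $K_n$. Suppose that, for every $\lambda$ in a nonempty open interval $J\subset(0,\infty)$, the equation $(-\Delta+\lambda\sigma)u=0$ has a solution $u_\lambda\in H^1_{\mathrm{loc}}(S_n)$ that agrees with $\psi_\lambda$ on a nonempty open subset of $S_n\setminus K_n$. Then $\sigma=\sigma_0$ almost everywhere.
\end{theorem}

For $\sigma=c^{-2}$, this equation is the Laplace transform of the wave equation with speed $c$. Thus Theorem~\ref{thm:rigidity} is a rigidity statement for rough layered sound speeds and one plane wave. In two dimensions, one field component at one point already detects every anomaly.

\begin{corollary}\label{cor:detect}
Let $\sigma$ be admissible and $y_0\in\R$. If one of the two components of $\mathcal M_{\sigma,y_0}-\mathcal M_{\sigma_0,y_0}$ vanishes on $\mathcal F$, then $\sigma=\sigma_0$ almost everywhere.
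\end{corollary}

The layered conductivity and the depth $h$ are assumed known, and the anomaly must stay away from both boundaries. We do not treat the impedance alone, B-polarization, or Maxwell's equations in three dimensions. The argument uses analytic continuation and gives no stability estimate.

To prove Theorem~\ref{thm:station}, we continue the record in $\lambda$ to the edge of the spectrum, where the nonlocal boundary condition produces a logarithmic branch point. The coefficient of the logarithm is an operator of rank two, formed from a mode that grows in the air. As $\lambda\to0$, the wave number of this mode tends to infinity. This lets us show that the two records still agree after we perturb the Green operator by modes of arbitrary wave numbers. Reciprocity gives a second family of identities. The leading terms at $\lambda=0$ are integrals of the anomaly against products of harmonic functions, and they determine it up to reflection.

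Analytic continuation of scattering data in waveguides was used for inverse problems in \cite{CT10,IKL10}. Products of harmonic exponentials go back to \cite{Cal80}, and low-frequency expansions lead to harmonic moments in, for instance, \cite{LU15}. For Theorem~\ref{thm:rigidity}, we compute interior inner products from boundary values, as in the boundary control method \cite{Bel07}, and then apply Eckhardt's theorem on the coupling problem for entire functions \cite{Eck19}.

\para{Organization of the paper} In Section~\ref{sec:forward} we construct the Green operator and describe its branch point. Section~\ref{sec:identities} derives the identities that follow from equal records, and Section~\ref{sec:invisible} studies invisible anomalies. Section~\ref{sec:proofs} completes the proofs of the three results above.

\section{The forward problem}\label{sec:forward}

We translate the station to $y_0=0$ and choose $K=[-L,L]\times[d,h-d]$, with $0<d<h/2$, containing the supports of the anomalies. Put $X=L^2(K)$ and $\langle f,g\rangle=\int_Kfg\,dy\,dz$. This pairing is bilinear, and symmetry of an operator on $X$ refers to it. The letter $\rho$ denotes either of the functionals
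\[
\rho_0v=v(0,0),\qquad \rho_1v=\p_zv(0,0).
\]

\subsection{Modes of the layered medium}
For $\xi,\lambda\in\C$, let $\psi=\psi(z;\xi,\lambda)$ and $\varphi=\varphi(z;\xi,\lambda)$ solve $w''=(\xi^2+\lambda\sigma_0)w$ with
\[
\psi(h)=0,\quad\psi'(h)=-1,\qquad\varphi(0)=1,\quad\varphi'(0)=\xi.
\]
Both are entire in $(\xi,\lambda)$. The function $\psi$ is even in $\xi$ and equals $\psi_\lambda$ at $\xi=0$. The Wronskian is $W(\xi,\lambda)=\xi\psi(0)-\psi'(0)$. Variation of constants gives
\[
\psi(z)=\frac{\sinh\xi(h-z)}{\xi}+\lambda\int_z^h\frac{\sinh\xi(t-z)}{\xi}\,\sigma_0(t)\psi(t)\,dt
\]
and $W=e^{\xi h}+\lambda\int_0^he^{\xi t}\sigma_0\psi\,dt$. By Gronwall's inequality, locally uniformly in $\lambda$,
\begin{equation}\label{eq:psi-bound}
(1+|\xi|)|\psi(z)|+|\psi'(z)|\le Ce^{(h-z)|\Rea\xi|}.
\end{equation}
Consequently $W=e^{\xi h}(1+O(1/\xi))$ as $\xi\to+\infty$. In the same way, $|\varphi|+(1+\xi)^{-1}|\varphi'|\le Ce^{\xi z}$ for $\xi\geq0$.

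Suppressing $\lambda$, we define
\begin{equation}\label{eq:P}
c_\xi=\psi(z;\xi,\lambda)\cos\xi y,\quad s_\xi=\psi(z;\xi,\lambda)\sin\xi y,\quad
P(\xi)F=\langle c_\xi,F\rangle c_\xi+\langle s_\xi,F\rangle s_\xi
\end{equation}
for $F\in X$. We view $P(\xi)F$ as a function on $\overline S$ and restrict it to $K$ when needed. Note that $P$ is even in $\xi$, that $\rho s_\xi=0$, and that $P(0)F=\langle\psi_\lambda,F\rangle\psi_\lambda$. By \eqref{eq:psi-bound},
\begin{equation}\label{eq:P-bound}
\|P(\xi)\|_{X\to X}+\|\rho P(\xi)\|_{X\to\C}\le Ce^{(2h-d)|\Rea\xi|+2L|\Ima\xi|}.
\end{equation}

For real $\xi$, let $A_\xi$ be the self-adjoint operator in $L^2((0,h);\sigma_0\,dz)$ with quadratic form
\[
\int_0^h|w'-\xi w|^2\,dz=\int_0^h(|w'|^2+\xi^2|w|^2)\,dz+\xi|w(0)|^2,\quad w\in H^1(0,h),\ w(h)=0.
\]
Its eigenvalues are simple and positive, and they are the numbers $-\lambda$ with $W(\xi,\lambda)=0$. Let $\Lambda(\xi)$ be the lowest one, and put $\lambda_*=-\Lambda(0)$.

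\begin{lemma}\label{lem:dispersion}
The function $\Lambda$ is real analytic, $\Lambda'>0$ on $\R$, and
\begin{equation}\label{eq:Lambda}
\Lambda(-t)\le Ct^2e^{-2ht}\quad\text{for }t\geq1.
\end{equation}
Hence the equation $\lambda=-\Lambda(\xi)$ has a real analytic solution $\xi=\xi_*(\lambda)$ on $(-\infty,0)$, with $\xi_*(\lambda_*)=0$, $\xi_*'<0$, and $\xi_*(\lambda)\to-\infty$ as $\lambda\uparrow0$.
\end{lemma}

\begin{proof}
A simple eigenvalue of an analytic family of forms is analytic. Let $\phi$ be the positive normalized eigenfunction and set $\chi=\phi'-\xi\phi$. Then $\chi(0)=0$ and $\chi'+\xi\chi=-\Lambda\sigma_0\phi<0$, so $\chi<0$ on $(0,h)$. Differentiating the form gives $\Lambda'=-2\int_0^h\phi\chi\,dz>0$.

For $w=\sinh t(h-z)$ we have $w'+tw=-te^{-t(h-z)}$. Thus $\int_0^h|w'+tw|^2\,dz\le t/2$, while $\int_0^h\sigma_0w^2\,dz\geq ce^{2ht}/t$ for $t\geq1$. This proves \eqref{eq:Lambda}. Finally, $\Lambda(\xi)\geq\xi^2/\|\sigma_0\|_\infty$ for $\xi\geq0$, so $\Lambda$ maps $\R$ onto $(0,\infty)$.
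\end{proof}

\subsection{The Green operator and its branch point}
The boundary conditions in \eqref{eq:main} correspond to the closed form
\begin{equation}\label{eq:form}
\int_S|\nabla w|^2\,dy\,dz+\int_\R\big||D_y|^{1/2}w(\cdot,0)\big|^2\,dy,\quad w\in H^1(S),\ w|_{z=h}=0.
\end{equation}
The Fourier transform in $y$ decomposes the associated operator in $L^2(S;\sigma_0)$ into the operators $A_{|\xi|}$. Its spectrum is therefore contained in $[\Lambda(0),\infty)$. For $\lambda\in\mathcal O:=\C\setminus(-\infty,\lambda_*]$ and $F\in X$, let $G_\lambda F\in H^1(S)$ solve $(-\Delta+\lambda\sigma_0)w=F$ with these boundary conditions. Then $G_\lambda:X\to X$ is compact, symmetric, and holomorphic in $\lambda$. It is given by the following integral, which converges in $L^2$:
\begin{equation}\label{eq:G}
G_\lambda F(y,z)=\frac1\pi\int_0^\infty\!\!\int_K\frac{\varphi(\min\{z,z'\})\,\psi(\max\{z,z'\})}{W(\xi,\lambda)}\cos\xi(y-y')\,F(y',z')\,dy'dz'\,d\xi.
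\end{equation}
For $0\le z<d$, this reads
\begin{equation}\label{eq:G-top}
G_\lambda F(y,z)=\frac1\pi\int_0^\infty\frac{\varphi(z;\xi,\lambda)}{W(\xi,\lambda)}\big(\langle c_\xi,F\rangle\cos\xi y+\langle s_\xi,F\rangle\sin\xi y\big)\,d\xi,
\end{equation}
and the integrand and its first derivatives decay exponentially in $\xi$. Hence $g_\lambda=\rho G_\lambda$ is a bounded functional on $X$, holomorphic in $\lambda\in\mathcal O$.

\begin{lemma}[The branch point]\label{lem:branch}
There are a disc $\mathcal B$ centered at $\lambda_*$, to which $\xi_*$ extends holomorphically, and holomorphic families on $\mathcal B$ of compact operators $G^0_\lambda$, functionals $g^0_\lambda$, and nonzero scalars $\kappa(\lambda)$, such that on $\mathcal B\cap\mathcal O$
\begin{equation}\label{eq:branch}
G_\lambda=G^0_\lambda+\ell(\lambda)P_*,\qquad g_\lambda=g^0_\lambda+\ell(\lambda)\rho P_*.
\end{equation}
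Here $\ell(\lambda)=\log(\lambda-\lambda_*)$ and $P_*=\kappa(\lambda)P(\xi_*(\lambda))$.
\end{lemma}

\begin{proof}
Since $\psi$ is even in $\xi$, we have $\p_\xi W(0,\lambda_*)=\psi_{\lambda_*}(0)\ne0$. Choose $\delta>0$, and then $\mathcal B$, so small that
\[
W=(\xi-\xi_*(\lambda))\,W_1(\xi,\lambda)\quad\text{on }\{|\xi|<2\delta\}\times\mathcal B,
\]
with $W_1$ holomorphic and nonzero. We may also assume that $|\xi_*|<\delta/2$ on $\mathcal B$ and that the radius of $\mathcal B$ is less than $\Lambda(\delta)-\Lambda(0)$. The parts of \eqref{eq:G} and \eqref{eq:G-top} with $\xi>\delta$ are then holomorphic on $\mathcal B$, because the resolvents $(A_\xi+\lambda)^{-1}$ are uniformly bounded there.

The remaining parts have the form $\int_0^\delta\Gamma(\xi,\lambda)(\xi-\xi_*)^{-1}\,d\xi$ with $\Gamma$ holomorphic. For real $\lambda>\lambda_*$ we have $\xi_*<0$, and this integral equals
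\[
\int_0^\delta\frac{\Gamma(\xi,\lambda)-\Gamma(\xi_*,\lambda)}{\xi-\xi_*}\,d\xi+\Gamma(\xi_*,\lambda)\big(\log(\delta-\xi_*)-\log(-\xi_*)\big).
\]
After shrinking $\mathcal B$, the function $\log(-\xi_*)-\ell$ is holomorphic on $\mathcal B$, since $\xi_*'(\lambda_*)<0$. So the coefficient of $\ell$ is $-\Gamma(\xi_*,\lambda)$. At $\xi=\xi_*$ the Wronskian vanishes, and $\varphi=\psi/\psi(0)$. This gives both formulas in \eqref{eq:branch}, with $\kappa=-1/(\pi\psi(0)W_1)$ evaluated at $\xi=\xi_*$. They extend to $\mathcal B\cap\mathcal O$ by the identity theorem. The operator $G^0_\lambda$ is compact on this dense set, and hence on $\mathcal B$.
\end{proof}

\subsection{The measured data}
Let $\sigma=\sigma_0+m$ be admissible. The form \eqref{eq:form} also defines a nonnegative self-adjoint operator in $L^2(S;\sigma)$, so \eqref{eq:main} has a unique solution for nonreal $\lambda$. It satisfies $u=\psi_\lambda-\lambda G_\lambda(mu)$, and uniqueness shows that $I+\lambda G_\lambda m$ is invertible on $X$. By the analytic Fredholm theorem,
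\begin{equation}\label{eq:T}
T=m(I+\lambda G_\lambda m)^{-1},\qquad F=T\psi_\lambda
\end{equation}
are meromorphic on $\mathcal O$. They are holomorphic near $\lambda=0$, where $T=m+O(\lambda)$, and they are real for real $\lambda$. The operator $T$ is symmetric. Away from the poles, $u=\psi_\lambda-\lambda G_\lambda F$ solves \eqref{eq:main}, and
\begin{equation}\label{eq:data}
\rho u=\rho\psi_\lambda-\lambda g_\lambda F.
\end{equation}

\section{Identities at the station}\label{sec:identities}

Let $\sigma_j=\sigma_0+m_j$, $j=1,2$, be admissible, and define $T_j,F_j$ by \eqref{eq:T}. In this section we fix one functional $\rho\in\{\rho_0,\rho_1\}$ and assume that
\begin{equation}\label{eq:one}
\rho u_1=\rho u_2\quad\text{for every }\omega\in\mathcal F.
\end{equation}
We begin with a standard fact about entire functions.

\begin{lemma}\label{lem:PW}
An entire function of exponential type that is $O(e^{-\eps|t|})$ on the real axis, for some $\eps>0$, vanishes identically.
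\end{lemma}

\begin{proof}
Its Fourier transform is real analytic because of the decay, and it has compact support by the Paley--Wiener theorem.
\end{proof}

\subsection{Insertion of modes}
The next lemma passes from the curve $\xi=\xi_*(\lambda)$ to all wave numbers.

\begin{lemma}\label{lem:curve}
Let $\Psi(\xi,\lambda)$ be holomorphic on $\C\times\{|\lambda|<2r\}$ and even in $\xi$, with $|\Psi|\le Ce^{(2h-d)|\Rea\xi|+2L|\Ima\xi|}$. If $\Psi(\xi_*(\lambda),\lambda)=0$ for all negative $\lambda$ near zero, then $\Psi=0$.
\end{lemma}

\begin{proof}
Otherwise, let $\lambda^k\Psi_k(\xi)$ be the first nonzero term of the Taylor series in $\lambda$. Cauchy's estimates show that $\Psi_k$ has exponential type and that
\[
|\lambda^{-k}\Psi(\xi,\lambda)-\Psi_k(\xi)|\le C|\lambda|e^{(2h-d)|\xi|}\quad\text{for }\xi\in\R,\ 0<|\lambda|\le r.
\]
Take $\xi=-t$ and $\lambda=-\Lambda(-t)$ with $t$ large. By \eqref{eq:Lambda}, $|\Psi_k(-t)|\le Ct^2e^{-dt}$. Since $\Psi_k$ is even, Lemma~\ref{lem:PW} gives $\Psi_k=0$, a contradiction.
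\end{proof}

For a linear combination $v$ of the modes $c_\xi,s_\xi$, put $R_jv=\rho v-\lambda g_\lambda T_jv$. Define $Z_j^0=g_\lambda F_j$ and, for $p\geq1$,
\begin{equation}\label{eq:Z}
Z_j^p(\xi_1,\dots,\xi_p)=\sum_{\pi}R_jP(\xi_{\pi(1)})\,T_jP(\xi_{\pi(2)})\cdots T_jP(\xi_{\pi(p)})F_j,
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,p\}$. These functions are entire in each $\xi_i$ and meromorphic in $\lambda\in\mathcal O$.

\begin{proposition}\label{prop:words}
Assume \eqref{eq:one}. Then $Z_1^p=Z_2^p$ for every $p\geq0$.
\end{proposition}

\begin{proof}
For $p=0$, use \eqref{eq:data} and the identity theorem. Suppose that the claim holds for $p$, and fix $\xi_1,\dots,\xi_p$. For $\lambda\in\mathcal B$ and $t\in\C$, replace $G_\lambda$ and $g_\lambda$ in all the definitions by $G^0_\lambda+tP_*$ and $g^0_\lambda+t\rho P_*$. Denote the results by $T_j(t)$, $F_j(t)$, $R_j(t)$, and $Z_j^p(t)$. By Lemma~\ref{lem:branch}, the original objects correspond to $t=\ell(\lambda)$.

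We first show that the dependence on $t$ is rational. Choose a nonreal $\lambda_0\in\mathcal B$ and put $t_0=\ell(\lambda_0)$. The operator $I+\lambda(G^0_\lambda+t_0P_*)m_j$ is invertible at $\lambda_0$, so $\widehat T_j=T_j(t_0)$ is meromorphic on $\mathcal B$. Factor $\lambda P_*=YY'$ with holomorphic $Y:\C^2\to X$ and $Y':X\to\C^2$. Then
\[
T_j(t)=\widehat T_j-(t-t_0)\,\widehat T_jY\big(I+(t-t_0)Y'\widehat T_jY\big)^{-1}Y'\widehat T_j.
\]
Thus $Z_1^p(t)-Z_2^p(t)$ is a quotient of polynomials in $t$ whose coefficients are meromorphic on $\mathcal B$.

A nonzero polynomial of this kind cannot vanish identically at $t=\ell(\lambda)$, since continuation around $\lambda_*$ would give the infinitely many roots $\ell(\lambda)+2\pi i\nu$, $\nu\in\mathbb Z$. The induction hypothesis therefore implies $Z_1^p(t)=Z_2^p(t)$ identically in $t$.

We now differentiate in $t$. We have
\[
\p_tT_j=-\lambda T_jP_*T_j,\qquad\p_tF_j=-\lambda T_jP_*F_j,\qquad\p_tR_j=-\lambda R_jP_*T_j.
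\]
The derivative of \eqref{eq:Z} thus inserts $P_*$ in each of the $p+1$ possible positions. Explicitly,
\[
\p_tZ_j^0=\kappa Z_j^1(\xi_*),\qquad
\p_tZ_j^p=-\lambda\kappa Z_j^{p+1}(\xi_1,\dots,\xi_p,\xi_*)\quad\text{for }p\geq1.
\]
Set $t=\ell(\lambda)$ and $\Psi(\xi,\lambda)=(Z_1^{p+1}-Z_2^{p+1})(\xi_1,\dots,\xi_p,\xi)$. We obtain $\Psi(\xi_*(\lambda),\lambda)=0$ on $\mathcal B\cap\mathcal O$. By Lemma~\ref{lem:dispersion}, the left-hand side is meromorphic near the interval $(\lambda_*,0)$, so it vanishes on that interval.

Each term of $\Psi$ contains $P(\xi)$ exactly once. By \eqref{eq:P-bound}, Lemma~\ref{lem:curve} applies and gives $\Psi=0$ for small $\lambda$, and hence for all $\lambda\in\mathcal O$.
\end{proof}

\subsection{Reciprocity}
The mode of wave number zero is the incident field itself. Inserting it yields identities in which the station no longer appears.

\begin{proposition}[Reciprocity]\label{prop:reciprocity}
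Assume \eqref{eq:one}. For small $\lambda$ and all $\xi,\eta\in\C$, the quantities
\begin{equation}\label{eq:reciprocity}
\langle F_j,P(\xi)F_j\rangle\quad\text{and}\quad\langle P(\xi)F_j,T_jP(\eta)F_j\rangle
\end{equation}
do not depend on $j$.
\end{proposition}

\begin{proof}
Fix a small $\lambda\ne0$. For a finite sum $Q=\sum_i\alpha_iP(\xi_i)$ with small coefficients, define
\[
F_j(Q)=(I+\lambda T_jQ)^{-1}F_j,\quad N_j(Q)=(g_\lambda+\rho Q)F_j(Q),\quad\tau_j(Q)=\langle\psi_\lambda,F_j(Q)\rangle.
\]
The Neumann series gives
\[
N_j(Q)=g_\lambda F_j+\sum_{p\geq1}(-\lambda)^{p-1}R_jQ(T_jQ)^{p-1}F_j.
\]
The term of degree $p$ is a linear combination of values of $Z_j^p$. By Proposition~\ref{prop:words}, $N_1(Q)=N_2(Q)=:N(Q)$.

Since $P(0)F=\langle\psi_\lambda,F\rangle\psi_\lambda$ and $T_j\psi_\lambda=F_j$, for small $\nu$ we have
\[
F_j(Q+\nu P(0))=\frac{F_j(Q)}{1+\lambda\nu\tau_j(Q)},\qquad
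N(Q+\nu P(0))=\frac{N(Q)+\nu\tau_j(Q)\rho\psi_\lambda}{1+\lambda\nu\tau_j(Q)}.
\]
The derivative of the last expression at $\nu=0$ is $\tau_j(Q)(\rho\psi_\lambda-\lambda N(Q))$. The second factor is close to $h$ or to $-1$, so it is nonzero. It follows that $\tau_1(Q)=\tau_2(Q)$.

By the symmetry of $T_j$,
\[
\tau_j(Q)=\langle\psi_\lambda,F_j\rangle-\lambda\langle F_j,QF_j\rangle+\lambda^2\langle QF_j,T_jQF_j\rangle+O(|\alpha|^3).
\]
Take $Q=\alpha_1P(\xi)+\alpha_2P(\eta)$ and compare the coefficients of $\alpha_1$ and of $\alpha_1\alpha_2$.
\end{proof}

\subsection{Products of harmonic modes}
At $\lambda=0$, the modes are the harmonic functions
\[
c^0_\xi=\xi^{-1}\sinh\xi(h-z)\cos\xi y,\qquad s^0_\xi=\xi^{-1}\sinh\xi(h-z)\sin\xi y.
\]
In a product of two modes, one factor may be restricted to a single combination for each wave number.

\begin{lemma}\label{lem:products}
Let $a,b$ be entire functions, real on $\R$ and not both identically zero, and put $v_\eta=a(\eta)c^0_\eta+b(\eta)s^0_\eta$. If $f\in L^\infty(K)$ and
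\[
\langle c^0_\xi,fv_\eta\rangle=\langle s^0_\xi,fv_\eta\rangle=0\quad\text{for all }\xi,\eta\in\C,
\]
then $f=0$.
\end{lemma}

\begin{proof}
Let $\zeta=h-z-iy$, so that $\Rea\zeta\geq d$ on $K$ and $2\xi(c^0_\xi-is^0_\xi)=e^{\xi\zeta}-e^{-\xi\bar\zeta}$. The hypothesis gives
\[
\langle e^{\xi\zeta},fv_\eta\rangle=\langle e^{-\xi\bar\zeta},fv_\eta\rangle.
\]
The left-hand side decays exponentially as $\xi\to-\infty$, and the right-hand side does so as $\xi\to+\infty$. By Lemma~\ref{lem:PW}, both vanish for every $\xi\in\C$.

For $t>0$ outside a discrete set, $v_t$ is a nonzero multiple of
\[
e^{i\theta}(e^{t\zeta}-e^{-t\bar\zeta})+e^{-i\theta}(e^{t\bar\zeta}-e^{-t\zeta}),
\]
where $\theta=\theta(t)$ is real. Write $B(\alpha,\beta)=\int_Kfe^{\alpha\zeta+\beta\bar\zeta}\,dy\,dz$. For these $t$ and all $\alpha\in\C$,
\begin{equation}\label{eq:B}
e^{i\theta}\big(B(\alpha+t,0)-B(\alpha,-t)\big)+e^{-i\theta}\big(B(\alpha,t)-B(\alpha-t,0)\big)=0.
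\end{equation}
Replacing $\alpha$ by $\alpha-t$, we find
\[
|B(\alpha,0)|\le\Big|\int_Kfe^{\alpha\zeta}e^{2ity}\,dy\,dz\Big|+C_\alpha e^{-2dt}.
\]
Let $t\to\infty$. The Riemann--Lebesgue lemma gives $B(\alpha,0)=0$ for every $\alpha$.

Now \eqref{eq:B} yields $|B(\alpha,t)|=|B(\alpha,-t)|\le C_\alpha e^{-dt}$, and by continuity this holds for all $t>0$. Lemma~\ref{lem:PW} shows that $B=0$ on $\C^2$. In particular, the Fourier transform of $f$ vanishes.
\end{proof}

\section{Invisible anomalies}\label{sec:invisible}

We first recall the uniqueness part of Eckhardt's theorem.

\begin{lemma}[\cite{Eck19}]\label{lem:coupling}
Let $\lambda_j$ be distinct positive numbers with $\sum_j1/\lambda_j<\infty$, and put $\Pi(s)=\prod_j(1-s/\lambda_j)$. Let $\eta_j\in\R$ satisfy $\eta_j/(\lambda_j\Pi'(\lambda_j))\le0$. There is at most one pair $(\Phi_-,\Phi_+)$ of real entire functions of exponential type zero such that
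\begin{enumerate}[\rm(i)]
\item $\Phi_-(\lambda_j)=\eta_j\Phi_+(\lambda_j)$ for every $j$,
\item $\Ima\big(s\Phi_-(s)\Phi_+(s)/\Pi(s)\big)\geq0$ whenever $\Ima s>0$,
\item $\Phi_-(0)=\Phi_+(0)=1$.
\end{enumerate}
\end{lemma}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:rigidity}. The set $S_n\setminus K_n$ is connected, so unique continuation for Schr\"odinger operators with bounded potentials gives $u_\lambda=\psi_\lambda$ outside $K_n$.

Let $\Omega=(-2L,2L)^{n-1}\times(0,h)$, and normalize the horizontal measure on $\Omega$ to have mass one. Put
\[
\mathcal H_0=L^2((0,h);\sigma_0\,dz),\qquad\mathcal H=L^2(\Omega;\sigma\,dx).
\]
Let $A_D=-\sigma_0^{-1}\p_z^2$ in $\mathcal H_0$, with Dirichlet conditions. Let $A=-\sigma^{-1}\Delta$ in $\mathcal H$, with Dirichlet conditions at $z=0,h$ and Neumann conditions on the sides. We write $\lambda_j$ and $e_j$ for the eigenvalues and the real normalized eigenfunctions of $A_D$. Since $\sigma_0$ is bounded, $\sum_j1/\lambda_j<\infty$.

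\subsection{An intertwining isometry}

\begin{lemma}\label{lem:isometry}
There is a real linear isometry $U:\mathcal H_0\to\mathcal H$, extended complex linearly, with the following property. If $\lambda\in\C$ and $w''=\lambda\sigma_0w$ on $(0,h)$, then $(-\Delta+\lambda\sigma)Uw=0$ in $\Omega$ and $Uw=w$ outside $K_n$.
\end{lemma}

\begin{proof}
Let $\lambda\ne\lambda'$ belong to $J$. Green's formula expresses $(\lambda-\lambda')\int_\Omega\sigma u_\lambda u_{\lambda'}\,dx$ through Cauchy data on $\p\Omega$, and these are the data of $\psi_\lambda$ and $\psi_{\lambda'}$. Hence
\[
(u_\lambda,u_{\lambda'})_{\mathcal H}=(\psi_\lambda,\psi_{\lambda'})_{\mathcal H_0}.
\]
The function $u_\lambda$ solves a coercive Dirichlet problem in $\Omega$, so it depends continuously on $\lambda$. The identity therefore also holds for $\lambda=\lambda'$.

If $V\in\mathcal H_0$ is orthogonal to $\psi_\lambda$ for all $\lambda\in J$, then by analyticity it is orthogonal to every $\psi_{-\lambda_j}$, and $V=0$. Thus $U\psi_\lambda=u_\lambda$ defines an isometry on $\mathcal H_0$. By density, $UV=V$ outside $K_n$ for every $V$. If $V$ vanishes on $[d,h-d]$, it has the same norm in $\mathcal H$ as in $\mathcal H_0$. Comparing norms then gives $UV=0$ on $K_n$. We have shown that
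\begin{equation}\label{eq:fixed}
UV=V\quad\text{whenever }V=0\text{ on }[d,h-d].
\end{equation}

For distinct $\lambda,\lambda'\in J$,
\[
(A_D+\lambda)^{-1}\psi_{\lambda'}=\frac1{\lambda-\lambda'}\Big(\psi_{\lambda'}-\frac{\psi_{\lambda'}(0)}{\psi_\lambda(0)}\psi_\lambda\Big).
\]
The same combination of $u_{\lambda'}$ and $u_\lambda$ equals $(A+\lambda)^{-1}u_{\lambda'}$. Hence $(A+\lambda)^{-1}U=U(A_D+\lambda)^{-1}$, and $AU=UA_D$ on the domain of $A_D$.

Finally, let $w$ and $\lambda$ be as in the statement. Choose a smooth function $\chi(z)$ that equals one near $0$ and $h$ and vanishes near $[d,h-d]$. Then $w_1=(1-\chi)w$ lies in the domain of $A_D$, and $(A_D+\lambda)w_1$ vanishes on $[d,h-d]$. By \eqref{eq:fixed}, we have $U(\chi w)=\chi w$ and $(A+\lambda)Uw_1=(A_D+\lambda)w_1$. Therefore
\[
(-\Delta+\lambda\sigma)Uw=(-\p_z^2+\lambda\sigma_0)(\chi w+w_1)=0.\qedhere
\]
\end{proof}

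\subsection{A product formula}
Let $\vartheta_\lambda$ solve $w''=\lambda\sigma_0w$ with $w(0)=0$ and $w'(0)=1$. Its Wronskian with $\psi_\lambda$ is
\[
D(\lambda)=\psi_\lambda(0)=h\prod_j(1+\lambda/\lambda_j).
\]
The diagonal of the kernel of $(A_D+\lambda)^{-1}$ has the expansion
\begin{equation}\label{eq:mercer}
\frac{\psi_\lambda(z)\vartheta_\lambda(z)}{D(\lambda)}=\sum_j\frac{e_j(z)^2}{\lambda+\lambda_j}.
\end{equation}

For $\lambda\in\C$, put $u_\lambda=U\psi_\lambda$ and $\tilde u_\lambda=U\vartheta_\lambda$. The norms of $\psi_\lambda$ and $\vartheta_\lambda$ are $O(e^{C\sqrt{|\lambda|}})$. By Lemma~\ref{lem:isometry} and interior elliptic estimates, $u_\lambda$ and $\tilde u_\lambda$ are continuous in $\Omega$. Their values at each point are real entire functions of $\lambda$ of order at most $1/2$. For $\lambda\geq0$ they are nonnegative, by the maximum principle. At $\lambda=0$ they are harmonic, and their boundary values give
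\begin{equation}\label{eq:affine}
u_0=h-z,\qquad\tilde u_0=z.
\end{equation}

\begin{proposition}\label{prop:product}
For almost every $x\in\Omega$,
\begin{equation}\label{eq:product}
\frac{u_\lambda(x)\tilde u_\lambda(x)}{D(\lambda)}=\sum_j\frac{(Ue_j)(x)^2}{\lambda+\lambda_j}\quad\text{whenever }D(\lambda)\ne0.
\end{equation}
\end{proposition}

\begin{proof}
For $V\in\mathcal H_0$, let $\mathcal V_\lambda V$ solve $(-\p_z^2+\lambda\sigma_0)w=\sigma_0V$ with $w(0)=w'(0)=0$. The formula for the Green function gives
\begin{equation}\label{eq:volterra}
\mathcal V_\lambda V=(A_D+\lambda)^{-1}V-\frac{\vartheta_\lambda}{D(\lambda)}\int_0^h\psi_\lambda V\sigma_0\,dz.
\end{equation}
So $\mathcal V_0$ is of trace class. The identity $\mathcal V_\lambda=\mathcal V_0-\lambda\mathcal V_0\mathcal V_\lambda$ shows that $\mathcal V_\lambda$ is entire in trace norm, with $\|\mathcal V_\lambda\|_1\le C(1+|\lambda|\,\|\mathcal V_\lambda\|)$.

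The kernel of $\mathcal V_\lambda$ solves an initial value problem for $w''=\lambda\sigma_0w$, so $\|\mathcal V_\lambda\|\le Ce^{C\sqrt{|\lambda|}}$. On the negative axis we have the better estimate
\begin{equation}\label{eq:subexp}
\|\mathcal V_{-t^2}\|\le C_\eps e^{\eps t}\quad\text{for all }t\geq1,\ \eps>0.
\end{equation}
To see this, let $c$ be the essential infimum of $\sigma_0$, and choose a smooth $\tilde\sigma\geq c$ with $\|\tilde\sigma-\sigma_0\|_{L^1}\le\eps\sqrt c$. If $w''=-t^2\sigma_0w$, then $\mathcal E=|w'|^2+t^2\tilde\sigma|w|^2$ satisfies
\[
|\mathcal E'|\le\big(c^{-1/2}t|\tilde\sigma-\sigma_0|+c^{-1}|\tilde\sigma'|\big)\mathcal E.
\]
Gronwall's inequality gives \eqref{eq:subexp}.

Let $\chi$ be the characteristic function of a measurable subset of $\Omega$, and consider the entire function $E(\lambda)=\tr(U^*\chi U\mathcal V_\lambda)$. By \eqref{eq:volterra},
\[
E(\lambda)=\sum_j\frac{\int_\Omega\chi\sigma(Ue_j)^2\,dx}{\lambda+\lambda_j}-\frac1{D(\lambda)}\int_\Omega\chi\sigma u_\lambda\tilde u_\lambda\,dx.
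\]
For $\lambda\geq0$, both terms on the right are nonnegative and increase if $\chi$ is replaced by one. For $\chi=1$ each of them equals $\sum_j(\lambda+\lambda_j)^{-1}$, by the isometry and \eqref{eq:mercer}. Thus $E$ is bounded on $[0,\infty)$ and tends to zero at $+\infty$.

The function $k\mapsto E(k^2)$ has exponential type and is bounded on the real axis. By \eqref{eq:subexp}, it has type zero along the imaginary axis. The Phragm\'en--Lindel\"of principle makes it bounded on $\C$, so $E=0$.

Since $\chi$ is arbitrary, for almost every $x$ the identity \eqref{eq:product} holds at all positive rational $\lambda$. For such $x$ the series converges locally uniformly away from the points $-\lambda_j$, and the identity theorem completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Put $\Pi(s)=D(-s)/h$. At each eigenvalue we have $\vartheta_{-\lambda_j}=\gamma_j\psi_{-\lambda_j}$ with $\gamma_j\in\R$. Comparing residues in \eqref{eq:mercer} gives $\gamma_j/\Pi'(\lambda_j)<0$.

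Fix a point $x\in\Omega$, at depth $z$, for which \eqref{eq:product} holds. Set $\eta_j=\gamma_j(h-z)/z$ and
\[
\Phi_-(s)=\frac{\tilde u_{-s}(x)}z,\qquad\Phi_+(s)=\frac{u_{-s}(x)}{h-z}.
\]
These are real entire functions of exponential type zero. They satisfy condition (i) of Lemma~\ref{lem:coupling} because $U$ is linear, and condition (iii) by \eqref{eq:affine}. Condition (ii) follows from
\[
\frac{s\Phi_-(s)\Phi_+(s)}{\Pi(s)}=\frac h{z(h-z)}\sum_j(Ue_j)(x)^2\,\frac s{\lambda_j-s}.
\]
By \eqref{eq:mercer}, the pair $\big(\vartheta_{-s}(z)/z,\ \psi_{-s}(z)/(h-z)\big)$ satisfies the same three conditions, with the same $\eta_j$. Lemma~\ref{lem:coupling} gives $u_\lambda(x)=\psi_\lambda(z)$ for all $\lambda$ and almost every $x$. Subtracting the two equations yields $\lambda(\sigma-\sigma_0)\psi_\lambda=0$. Since $\psi_\lambda>0$ on $(0,h)$ for $\lambda>0$, we conclude that $\sigma=\sigma_0$ almost everywhere.
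\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:station}]
The results of Section~\ref{sec:identities} hold for both $\rho_0$ and $\rho_1$. We combine them by taking $\rho=(\rho_0,\rho_1)$. Consider the four functions $\langle c_\xi,F_j\rangle$ and $\langle s_\xi,F_j\rangle$, $j=1,2$, which are holomorphic for $\xi\in\C$ and small $\lambda$.

Suppose first that they all vanish. Then \eqref{eq:G-top} shows that $u_j=\psi_\lambda$ in $\{0<z<d\}$ for small $\lambda>0$. Theorem~\ref{thm:rigidity} gives $\sigma_1=\sigma_2=\sigma_0$.

Otherwise, let $k\geq0$ be the lowest power of $\lambda$ that occurs in one of the four functions, and write
\[
\langle c_\xi,F_j\rangle=\lambda^ka_j(\xi)+O(\lambda^{k+1}),\qquad\langle s_\xi,F_j\rangle=\lambda^kb_j(\xi)+O(\lambda^{k+1}).
\]
The coefficients are entire, real on $\R$, and not all identically zero. As $\lambda\to0$, we also have
\[
T_j=m_j+O(\lambda),\qquad R_jc_\xi=\mathbf r(\xi)+O(\lambda),\qquad R_js_\xi=O(\lambda),
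\]
where $\mathbf r(\xi)=(\xi^{-1}\sinh\xi h,\,-\cosh\xi h)$. Since $\xi^{-1}\tanh\xi h$ is not constant, $\mathbf r(\xi)$ and $\mathbf r(\eta)$ are linearly independent for $(\xi,\eta)$ in a dense open subset of $\C^2$.

The coefficient of $\lambda^k$ in $Z_1^1=Z_2^1$ gives $a_1=a_2=:a$. The coefficient of $\lambda^{2k}$ in the first quantity of \eqref{eq:reciprocity} gives $a^2+b_1^2=a^2+b_2^2$. Hence $b_2=b_1$ or $b_2=-b_1$. Reflecting $\sigma_2$ in $y=0$ preserves its record and $a_2$, and changes the sign of $b_2$. We may therefore assume that $b_1=b_2=:b$.

Put $v_\eta=a(\eta)c^0_\eta+b(\eta)s^0_\eta$ and $f=m_1-m_2$. For both values of $j$, we have $P(\eta)F_j=\lambda^kv_\eta+O(\lambda^{k+1})$. The coefficient of $\lambda^k$ in $Z_1^2=Z_2^2$ gives
\[
\langle c^0_\xi,fv_\eta\rangle\,\mathbf r(\xi)+\langle c^0_\eta,fv_\xi\rangle\,\mathbf r(\eta)=0.
\]
By linear independence and continuity,
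\begin{equation}\label{eq:even}
\langle c^0_\xi,fv_\eta\rangle=0\quad\text{for all }\xi,\eta\in\C.
\end{equation}
The coefficient of $\lambda^{2k}$ in the second quantity of \eqref{eq:reciprocity} gives $\langle v_\xi,fv_\eta\rangle=0$. Together with \eqref{eq:even}, this yields $b(\xi)\langle s^0_\xi,fv_\eta\rangle=0$. If $b\not\equiv0$, Lemma~\ref{lem:products} implies $f=0$, and we are done.

It remains to treat $b\equiv0$. In this case $a\not\equiv0$. We use the superscripts $e$ and $o$ for the even and odd parts in $y$, and define
\[
C_j(\xi,\eta)=\langle c^0_\xi,m_j^ec^0_\eta\rangle,\qquad O_j(\xi,\eta)=\langle c^0_\xi,m_j^os^0_\eta\rangle.
\]
Equation \eqref{eq:even} says that $C_1=C_2$. By parity, $\langle s^0_\xi,f^ec^0_\eta\rangle=0$ as well. Lemma~\ref{lem:products}, applied to $f^e$ with the pair $(1,0)$, gives $m_1^e=m_2^e$.

For the odd parts we use $p=3$. The coefficient of $\lambda^k$ in $R_jP(\xi_1)T_jP(\xi_2)T_jP(\xi_3)F_j$ is
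\[
a(\xi_3)\big(C_j(\xi_1,\xi_2)C_j(\xi_3,\xi_2)+O_j(\xi_1,\xi_2)O_j(\xi_3,\xi_2)\big)\,\mathbf r(\xi_1).
\]
The terms with $C_j$ cancel in $Z_1^3-Z_2^3$. At the triple $(\xi,\xi,\eta)$ we obtain
\[
a(\xi)\,\delta_1\,\mathbf r(\xi)+\delta_2\big(a(\eta)\mathbf r(\xi)+a(\xi)\mathbf r(\eta)\big)=0,
\]
where
\[
\delta_1=O_1(\xi,\eta)^2-O_2(\xi,\eta)^2,\qquad\delta_2=O_1(\xi,\xi)O_1(\eta,\xi)-O_2(\xi,\xi)O_2(\eta,\xi).
\]
On the dense set where $a(\xi)\ne0$ and $\mathbf r(\xi),\mathbf r(\eta)$ are independent, the coefficient of $\mathbf r(\eta)$ gives $\delta_2=0$, and then $\delta_1=0$. Since $O_1$ and $O_2$ are entire on $\C^2$, there is a fixed sign $\epsilon\in\{1,-1\}$ with $O_1=\epsilon O_2$.

The odd function $\tilde f=m_1^o-\epsilon m_2^o$ thus satisfies $\langle c^0_\xi,\tilde fs^0_\eta\rangle=0$, and $\langle s^0_\xi,\tilde fs^0_\eta\rangle=0$ by parity. Lemma~\ref{lem:products}, with the pair $(0,1)$, gives $\tilde f=0$. Hence $m_2(y,z)=m_1(\epsilon y,z)$ almost everywhere, as claimed.
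\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
Apply Proposition~\ref{prop:reciprocity} with the given component, $\sigma_1=\sigma$, and $\sigma_2=\sigma_0$. Since $F_2=0$, we get
\[
\langle c_\xi,F_1\rangle^2+\langle s_\xi,F_1\rangle^2=0.
\]
For real $\xi$ and small $\lambda>0$, both pairings are real, so both vanish. By \eqref{eq:G-top}, $u=\psi_\lambda$ in $\{0<z<d\}$ for these $\lambda$. Theorem~\ref{thm:rigidity} gives $\sigma=\sigma_0$ almost everywhere.
\end{proof}

\section*{Statements and declarations}

\para{Data availability} This is a theoretical work, and it relies on no data.

\para{Use of AI tools} The results, proofs, and text were produced by an AI system.

\end{document}
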